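\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}

\title[The 1-D Schr\"odinger-Debye system]{The exact Sobolev range of well-posedness for the 1-D Schr\"odinger-Debye system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small{\bfseries Abstract.} We determine all pairs $(k,s)$ for which the one-dimensional Schr\"odinger-Debye system is well-posed in $H^k\times H^s$. On the line the conditions are $k\ge-1/4$, $s\ge-1$, $2k+s\ge-1$ and $k-2\le s\le\min\{k+2,2k+1/2\}$. On the torus they are $k\ge0$, $s\ge-1$ and $k-2\le s\le\min\{k+2,2k\}$. In these closed regions all solutions are global, for both signs of the coupling. Outside them the solution map is discontinuous. Inside, it is Lipschitz on bounded sets exactly when $s\ge-1/2$ on the line and $s\ge0$ on the torus. The main tool is a local smoothing estimate for Schr\"odinger equations with a potential in a negative Sobolev space.\par}
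\end{quote}

\section{\textbf{Introduction}}

We study the Initial Value Problem for the Schr\"odinger-Debye system
\begin{equation}\label{SD0}
\begin{cases}
i\p_tu+\tfrac12\p_x^2u=uv,\qquad t\ge0,\quad x\in M,\\
\sigma\p_tv+v=\epsilon|u|^2,\\
u(0)=u_0,\quad v(0)=v_0.
\end{cases}
\end{equation}
Here $u$ is complex, $v$ is real, $\sigma>0$ and $\epsilon=\pm1$. The space $M$ is either $\R$ (continuous case) or a torus $\T$ of arbitrary period (periodic case).

After the works of Corcho and Linares \cite{CL} and of Arbieto and Matheus \cite{AM}, the widest ranges in the scale $H^k\times H^s$ known to us are those of Corcho and Matheus \cite{CM}:
\begin{itemize}
\item local well-posedness on $\R$ for $k>-1/4$ and $|k|-1/2\le s<\min\{k+1/2,\,2k+1/2\}$;
\item local well-posedness on $\T$ for $0\le s\le2k$ and $|k-s|\le1$, where the case $|k-s|=1$ relies on \cite{ACH};
\item global well-posedness on $\R$ for $-3/14<k=s\le0$.
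\end{itemize}
Global solutions are also known in $H^s(\T)\times H^s(\T)$ for $s\ge0$ \cite{AM,CM}, in $H^1(\R)\times H^1(\R)$ \cite{COS} and in $L^2(\R)\times L^1(\R)$ \cite{CC}; see also \cite{CL}. Barbosa \cite{Ba} announced ill-posedness results showing that some of the above restrictions are sharp.

The local results of \cite{CM} come from two bilinear estimates in Bourgain spaces, and the counter-examples given there concern those estimates. We shall see that the system is well-posed in a much larger region. To reach it, we put the initial potential $v_0$ into the linear propagator. The remaining term is cubic, and it is estimated pointwise in $x$ by the $L^2_t$-norms of its factors.

We first fix some notation. Passing to $(\sigma^{1/2}u,\sigma v)(\sigma t,(\sigma/2)^{1/2}x)$ turns \eqref{SD0} into
\begin{equation}\label{SD}
Lu=vu,\qquad \p_tv+v=\epsilon|u|^2,\qquad L:=i\p_t+\p_x^2 .
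\end{equation}
Thus $v=e^{-t}v_0+W[u]$, where
\[
W[f,g](t):=\epsilon\int_0^te^{-(t-t')}f(t')\overline{g(t')}\,dt',\qquad W[f]:=W[f,f].
\]
For $T>0$ we put
\[
Y^p:=L^p_x(M;L^2_t(0,T)),\qquad E^k:=C([0,T];H^k)\cap Y^4\cap Y^\infty .
\]
We write $U(t,t')$ for the propagator of $L\phi=e^{-t}v_0\phi$; for rough $v_0$ it is constructed in Proposition \ref{p.lin}. \emph{Smooth} means with values in $H^\infty=\bigcap_mH^m$. Smooth data have global smooth solutions (see Section 2). Finally, set $\gamma_\R=1/2$, $\gamma_\T=0$, $\gamma(s)=\min\{\gamma_M,1+s\}$ and
\[
\cW_M:=\big\{(k,s):\ s\ge-1,\ \ |k-s|\le2,\ \ \max\{0,s\}\le2k+\gamma(s)\big\}.
\]
Explicitly,
\begin{align*}
\cW_\R&=\{k\ge-\tfrac14,\ \ s\ge-1,\ \ 2k+s\ge-1,\ \ k-2\le s\le\min\{k+2,2k+\tfrac12\}\},\\
\cW_\T&=\{k\ge0,\ \ s\ge-1,\ \ k-2\le s\le\min\{k+2,2k\}\}.
\end{align*}
Our results are the following.

\begin{theorem}\label{t.wp}
Let $(k,s)\in\cW_M$ and let $T>0$ be arbitrary. The solution map of \eqref{SD}, defined on smooth data, extends to a continuous map
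\[
H^k\times H^s\longrightarrow C([0,T];H^k\times H^s)
\]
which is bounded on bounded sets. Moreover:
\begin{enumerate}
\item[(i)] $v=e^{-t}v_0+W[u]$, and $u$ is the unique solution in $E^k$ of
\begin{equation}\label{duh}
u(t)=U(t,0)u_0-i\int_0^tU(t,t')\big(W[u]u\big)(t')\,dt';
\end{equation}
\item[(ii)] if $s\ge-\gamma_M$, the map is Lipschitz on bounded sets.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.ip}
Let $T>0$ and let $B$ be any ball centered at the origin of $H^k\times H^s$. Consider the solution map from the smooth data in $B$ to $C([0,T];H^k\times H^s)$.
\begin{enumerate}
\item[(i)] If $(k,s)\notin\cW_M$, this map is not continuous.
\item[(ii)] If $(k,s)\in\cW_M$ and $s<-\gamma_M$, it is not uniformly continuous.
\end{enumerate}
\end{theorem}

In particular, on $\R$ the system is globally well-posed in $H^s\times H^s$ if and only if $s\ge-1/4$. Figure \ref{fig} compares the regions with the earlier ones.

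\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\filldraw[fill=gray!20](4,2)--(1,-1)--(0,-1)--(-.25,-.5)--(-.25,0)--(1.5,3.5)--(2.5,4.5)--(4,4.5);
\fill[gray!65](4,3.5)--(0,-.5)--(-.25,-.25)--(-.25,0)--(0,.5)--(4,4.5)--cycle;
\draw[->](-1,0)--(4.5,0)node[below]{$k$};\draw[->](0,-1.5)--(0,4.7)node[left]{$s$};
\node at(3,-1){$\cW_\R$};
\begin{scope}[xshift=7.5cm]
\filldraw[fill=gray!20](4,2)--(1,-1)--(0,-1)--(0,0)--(2,4)--(2.5,4.5)--(4,4.5);
\fill[gray!65](4,3)--(1,0)--(0,0)--(1,2)--(3.5,4.5)--(4,4.5)--cycle;
\draw[->](-1,0)--(4.5,0)node[below]{$k$};\draw[->](0,-1.5)--(0,4.7)node[left]{$s$};
\node at(3,-1){$\cW_\T$};
\end{scope}
\end{tikzpicture}
\caption{The regions of Theorem \ref{t.wp}. The darker parts are the regions of local well-posedness in \cite{CM,ACH}.}\label{fig}
\end{figure}

Several ingredients have earlier sources. The energy argument for time-dependent forms goes back to Kisy\'nski \cite{Ki}. Deriving smoothing from resolvent bounds is Kato's method \cite{Ka}. The free $L^\infty_xL^2_t$ estimate is in \cite{KPV} and was applied to \eqref{SD0} in \cite{CL}. Our frequency-dependent damping plays the role of the short time intervals of \cite{KT}. Integration by parts in time \cite{Sh} was used to enlarge the admissible range of $k-s$ for the Schr\"odinger-KdV system in \cite{CLS}. The gain of two derivatives over a rough stationary potential is studied in \cite{MWZ,BLW}. The global bound is a variant of Bourgain's high-low decomposition \cite{Bo}.

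The paper is arranged as follows. Section 2 contains the linear theory and Section 3 the estimates for the coupling terms. The counter-examples proving Theorem \ref{t.ip} are in Section 4, and Theorem \ref{t.wp} is proved in Section 5.

We close with a remark on the side $2k+s=-1$ of $\cW_\R$. A potential that is small in $H^s$, with $-1<s<-1/2$, can trap a wave of frequency $N$ by repeated reflection in an interval of length about $N^{2+2s}$. The gain in local smoothing then drops from $1/2$ to $1+s$ derivatives. This is why $\gamma(s)$ appears in the statements.

\section{\textbf{Preliminary Estimates}}

Implicit constants may depend on $M$, $T$, the Sobolev indices and the number $R$ bounding the data. For $\lambda\ge1$ let $\|f\|_{H^a_\lambda}=\|(\lambda^2+\xi^2)^{a/2}\hat f\|_{L^2}$. Then
\begin{equation}\label{elem}
\begin{gathered}
\|f\|_{L^\infty}\lesssim\lambda^{-1/2}\|f\|_{H^1_\lambda},\qquad
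\|f\|_{H^{-1}_\lambda}\lesssim\lambda^{-1/2}\|f\|_{L^1},\\
\|fg\|_{H^1_\lambda}\lesssim\lambda^{-1/2}\|f\|_{H^1_\lambda}\|g\|_{H^1_\lambda}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l.en}
There is $c_0>0$ with the following property. Let $V$ be smooth and real on a time interval $J$, with
\[
\|V\|_{L^\infty_JH^{-1}_\lambda}+\|\p_tV\|_{L^1_JH^{-1}_\lambda}\le c_0\lambda^{1/2}.
\]
Then the propagator of $L\phi=V\phi$ on $J$ has norm at most $2$ on $H^a_\lambda$ for $|a|\le1$.
\end{lemma}

\begin{proof}
By \eqref{elem}, $|\int p|\phi|^2|\lesssim\lambda^{-1/2}\|p\|_{H^{-1}_\lambda}\|\phi\|_{H^1_\lambda}^2$. Hence $\mathcal E=\|\phi\|^2_{H^1_\lambda}+\int V|\phi|^2$ equals $(1+O(c_0))\|\phi\|^2_{H^1_\lambda}$. Since $\mathcal E'=\int\p_tV|\phi|^2$, Gronwall's lemma gives the case $a=1$. The propagator is unitary on $L^2$, so duality and interpolation give the other cases.
\end{proof}

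We have $\|W[z]\|_{L^\infty L^1}+\|\p_tW[z]\|_{L^\infty L^1}\lesssim\|z\|^2_{L^\infty L^2}$. So the lemma applies to $V=e^{-t}v_0+W[z]$ on $[0,T]$ as soon as
\begin{equation}\label{lam}
\lambda\ge C(T)\big(1+\|v_0\|_{H^{-1}}^2+\|z\|^2_{L^\infty L^2}\big).
\end{equation}
Smooth data have local smooth solutions, by the algebra property of $H^m$ for $m\ge1$, and these continue while the $H^1\times H^1$ norm stays bounded. Conservation of $\|u\|_{L^2}$ and Lemma \ref{l.en} bound $u$, and hence $v$, in $H^1$. Thus smooth solutions are global.

\subsection{Local smoothing with a rough potential}
Let $\tilde\phi(\tau)=\int e^{it\tau}\phi(t)\,dt$ and $N=N(\tau)=\max\{\lambda,|\tau|^{1/2}\}$. Denote by $|f|_N$ the norm of multiplication by $f$ on $H^1_N$. By duality and interpolation, $|f|_N$ also bounds this operator on $H^a_N$ for $|a|\le1$. In particular $\|f\|_{L^\infty}\le|f|_N$. Moreover,
\begin{equation}\label{mult}
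|f|_N\lesssim\min\big\{\|f\|_{L^\infty}+N^{-1}\|f'\|_{L^\infty},\ N^{-1/2}\|f\|_{H^1_N}\big\}.
\end{equation}
Define
\[
\|F\|_{P^a_\lambda}^2=\int\|\tilde F(\tau)\|^2_{H^a_{N(\tau)}}d\tau,\qquad S_\lambda(\phi)^2=\int|\tilde\phi(\tau)|_{N(\tau)}^2\,d\tau .
\]
Since $N(\tau)^2\le N(\tau')^2(1+|\tau-\tau'|)$, multiplication by a $C_c^\infty$ function of $t$ is bounded on $P^a_\lambda$, uniformly in $\lambda$. Hence, for $0\le\gamma\le1/2$ and $\phi$ supported in $|t|\le T$,
\begin{equation}\label{S}
\|\phi\|_{L^\infty_xL^2_t}\lesssim S_\lambda(\phi),\qquad\|e^{-t}p(x)\phi\|_{P^{\gamma-1}_\lambda}\lesssim\|p\|_{H^{\gamma-1}}S_\lambda(\phi).
\end{equation}

\begin{lemma}\label{l.sm}
Let $0\le\gamma\le\gamma_M$, and let $v_0$ be smooth with $\|v_0\|_{H^{\gamma-1}}\le R$. Let $\phi:\R\to H^\infty$ be Lipschitz, supported in $|t|\le T$, and satisfy $L\phi=e^{-t}v_0\phi+F+G$. Then, uniformly for $\lambda\ge\lambda_0(R,T)$,
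\[
S_\lambda(\phi)\lesssim\|\phi\|_{L^2H^{-\gamma}_\lambda}+\lambda^{3/2}\|\phi\|_{L^2H^{-1}_\lambda}+\|F\|_{P^{\gamma-1}_\lambda}+\lambda^{-1}\|G\|_{L^1_xL^2_t}.
\]
\end{lemma}

\begin{proof}
Let $1\le K\le\lambda$. We claim that $f''+\tau f=h+g$ implies
\begin{equation}\label{ode}
|f|_N\lesssim K^{1/2}\|f\|_{H^{-\gamma}_N}+\lambda^{3/2}\|f\|_{H^{-1}_\lambda}+K^{-1/2}\|h\|_{H^{\gamma-1}_N}+\lambda^{-1}\|g\|_{L^1},
\end{equation}
with a constant depending only on $M$.

\smallskip\noindent\textbf{Case $\tau\le\lambda^2$.} Write $(\p_x^2-N^2)f=h+g-(\tau+N^2)f$. Either $\tau+N^2=0$, or $N=\lambda$ and $|\tau+N^2|\le2\lambda^2$. Therefore
\[
\|f\|_{H^1_N}\le\|h\|_{H^{-1}_N}+\|g\|_{H^{-1}_N}+2\lambda^2\|f\|_{H^{-1}_\lambda},
\]
and \eqref{ode} follows from \eqref{mult} and \eqref{elem}.

\smallskip\noindent\textbf{Case $\tau=N^2>\lambda^2$.} Put $A=KN^{1-2\gamma}\le N^2$, $z=N^2+iA$ and $Q=(\p_x^2+z)^{-1}$. Then $f=Q(h+iAf+g)$. We have
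\[
\int\frac{d\xi}{|z-\xi^2|^2}\le\int\frac{d\xi}{N^2(|\xi|-N)^2+A^2}\lesssim\frac1{NA}.
\]
On $\T$ the integral is a sum, and the same bound holds because $A\ge N$ there. By Cauchy-Schwarz, the part of $\widehat{Qh}$ in $|\xi|\le2N$ has $L^1$-norm
\[
\lesssim(NA)^{-1/2}N^{1-\gamma}\|h\|_{H^{\gamma-1}_N}=K^{-1/2}\|h\|_{H^{\gamma-1}_N}.
\]
The part of $Qh$ with frequencies $|\xi|>2N$ has $H^1_N$-norm $\lesssim\|h\|_{H^{-1}_N}$. So \eqref{mult} gives $|Qh|_N\lesssim K^{-1/2}\|h\|_{H^{\gamma-1}_N}$. The same bound handles $Q(Af)$, because $\|Af\|_{H^{\gamma-1}_N}\le K\|f\|_{H^{-\gamma}_N}$.

On $\R$ the kernel of $Q$ is $e^{i\sqrt z|x|}/(2i\sqrt z)$. On $\T$ it is the periodization of this function, and $\operatorname{Im}\sqrt z\gtrsim A/N\ge1$. In both cases the kernel is $O(N^{-1})$ and its derivative is $O(1)$. Thus $|Qg|_N\lesssim N^{-1}\|g\|_{L^1}$, and \eqref{ode} is proved.

\smallskip
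Now apply \eqref{ode} with $f=\tilde\phi(\tau)$, $g=\tilde G(\tau)$ and $h$ the transform of $e^{-t}v_0\phi+F$, and take $L^2_\tau$-norms. Minkowski's inequality gives $\|\tilde G\|_{L^2_\tau L^1_x}\lesssim\|G\|_{L^1_xL^2_t}$. By \eqref{S}, the potential contributes at most $C(T)RK^{-1/2}S_\lambda(\phi)$. Since $S_\lambda(\phi)<\infty$, this term is absorbed once $K=K(R,T)$ is large. We take $\lambda_0=K$.
\end{proof}

\begin{corollary}\label{c.sm}
Let $\gamma$ and $v_0$ be as above. Let $\phi$ be a smooth solution of $L\phi=e^{-t}v_0\phi+F+G$ on $[0,T']$, with $T'\le T$. Then on this interval, uniformly in $T'$ and $\lambda\ge\lambda_0(R,T)$,
\[
\|\phi\|_{Y^\infty}\lesssim\|\phi\|_{L^\infty H^{-\gamma}_\lambda}+\lambda^{3/2}\|\phi\|_{L^\infty H^{-1}_\lambda}+\|F\|_{L^2H^{\gamma-1}_\lambda}+\lambda^{-1}\|G\|_{L^1_xL^2_t}.
\]
\end{corollary}

\begin{proof}
Extend $\phi$ to $[-1,T+1]$ by solving the equation with $F=G=0$. After increasing $\lambda_0$, Lemma \ref{l.en} controls the extension. Apply Lemma \ref{l.sm} to $\chi(t)\phi$, where the cutoff $\chi$ equals $1$ on $[0,T]$. The extra forcing $i\chi'\phi$ is acceptable because $\gamma-1\le-\gamma$.
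\end{proof}

\subsection{The propagator}

\begin{proposition}\label{p.lin}
Let $s\ge-1$, $\gamma=\gamma(s)$, $\|v_0\|_{H^s}\le R$ and $t'\in[0,T]$. Write $U\phi_0=U(\cdot,t')\phi_0$.
\begin{enumerate}
\item[(a)] For $-1\le k\le s+2$ and $2\le p\le\infty$,
\[
\|U\phi_0\|_{L^\infty H^k}\lesssim\|\phi_0\|_{H^k},\qquad\|U\phi_0\|_{Y^p}\lesssim\|\phi_0\|_{H^{-\gamma(1-2/p)}} .
\]
\item[(b)] For $-\gamma/2\le k\le s+2$, the map $(\phi_0,v_0)\mapsto U\phi_0$ extends from smooth data to a continuous map $H^k\times H^s\to E^k$.
\item[(c)] Suppose also that $s\ge-\gamma_M$, and let $U'$ correspond to $v_0'$, with $\|v_0'\|_{H^s}\le R$. For $k$ as in \textup{(b)},
\[
\|(U-U')\phi_0\|_{E^k}\lesssim\|v_0-v_0'\|_{H^s}\|\phi_0\|_{H^k}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work with smooth data. Part (b) defines $U$ for rough $v_0$, and the estimates pass to the limit.

(a) Lemma \ref{l.en} gives the first bound for $|k|\le1$. Corollary \ref{c.sm} then gives the second for $p=\infty$. The case $p=2$ is conservation of mass, and the other $p$ follow by interpolation. Now let $V=e^{-t}v_0$, $\phi=U\phi_0$ and $\psi=i\p_t\phi$. Differentiating the equation in time, we get
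\begin{equation}\label{up}
\p_x^2\phi=V\phi-\psi,\qquad\psi(t)=U(t,t')\psi(t')-\int_{t'}^tU(t,r)(V\phi)(r)\,dr .
\end{equation}
For $1\le k\le s+2$ and $b=\max\{1,k-2\}$ we have
\begin{equation}\label{prod}
\|p\phi\|_{H^{k-2}}\lesssim\|p\|_{H^s}\|\phi\|_{H^b}.
\end{equation}
So the bounds in $H^{k-2}$ and $H^b$ imply the bound in $H^k$. Induction over the ranges $(1,3],(3,5],\dots$ proves (a).

(b) Let smooth data converge in $H^k\times H^s$. We first show that the solutions $\phi_n$ converge in $C_tH^k$, for every $-1\le k\le s+2$. Duhamel's formula and \eqref{prod} give
\[
\|(U-U')\phi_0\|_{L^\infty H^{-1}}\lesssim\|v_0-v_0'\|_{H^{-1}}\|\phi_0\|_{H^1}.
\]
Together with (a), interpolation and density, this settles $-1\le k<1$.

For $k\ge1$ we use \eqref{up} and dominated convergence, with the same induction as in (a). All we need is that $V_n\phi_n$ converges in $C_tH^{k-2}$. For $k>1$ this follows from \eqref{prod}. For $k=1$, the $\phi_n$ are bounded in $L^\infty H^1$ and converge in $C_tL^2$, so it is enough to approximate the limit of $v_{0,n}$ in $H^{-1}$ by a smooth function.

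To get convergence in $Y^4\cap Y^\infty$, we may assume by (a) that $\phi_0$ is fixed and smooth. It then follows from convergence in $C_tH^1$.

(c) Here $\gamma=\gamma_M$. Put $d=\|v_0-v_0'\|_{H^s}$, $\phi'=U'\phi_0$ and $\zeta=\phi-\phi'$. Then $\zeta(t')=0$ and
\[
L\zeta=e^{-t}v_0\zeta+F,\qquad F=e^{-t}(v_0-v_0')\phi'.
\]
We claim that
\begin{equation}\label{base}
\|\zeta\|_{L^\infty H^{-\gamma}}+\|\zeta\|_{Y^\infty}\lesssim d\,\|\phi_0\|_{H^{-\gamma}}.
\end{equation}
On $\T$ this follows from (a) and Duhamel's formula, since $\|F\|_{L^2_{tx}}\le d\|\phi'\|_{Y^\infty}$.

On $\R$, fix a large $\lambda$ and omit it from the notation. For any time cutoff $\chi$, Lemmas \ref{l.en} and \ref{l.sm} and \eqref{S} give $\|\chi F\|_{P^{-1/2}}\lesssim d\|\phi_0\|_{H^{-1/2}}$. The operator $g\mapsto\chi U(\cdot,t)g$ maps $L^2$ to $P^0$, and it maps $H^1$ to $L^2_tH^1\cap H^1_tH^{-1}\subset P^1$. Hence it maps $H^{1/2}$ to $P^{1/2}=L^2_tH^{1/2}\cap H^{1/4}_tL^2$. Multiplication by the indicator of a time interval is bounded on this space. The formula
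\[
\lan\zeta(t),g\ran=-i\int_{t'}^t\lan F(r),U(r,t)g\ran\,dr
\]
therefore bounds $\zeta$ in $L^\infty H^{-1/2}$ on any fixed time interval. Lemma \ref{l.sm}, applied to $\chi\zeta$, now gives \eqref{base}.

Next let $2-\gamma\le k\le s+2$, and suppose that the Lipschitz bound holds in $L^\infty H^{k-2}$. Subtracting the identities \eqref{up} for $\phi$ and $\phi'$ gives
\[
\|\zeta\|_{L^\infty H^k}\lesssim d\|\phi_0\|_{H^k}+\|\zeta\|_{L^\infty H^b}.
\]
As $b<k$, the last term is removed by interpolation with \eqref{base}. This proves the bound for $k=2-\gamma$, then on $[-\gamma,2-\gamma]$ by interpolation, and then up to $s+2$ by induction. Interpolating $L^2\to Y^2$ with $H^{-\gamma}\to Y^\infty$ gives the bound in $Y^4$.
\end{proof}

We write $DF=-i\int_0^tU(t,t')F(t')\,dt'$ and $k_+=\max\{k,0\}$. By Minkowski's inequality, for $k$ as in (b) and $2\le p\le\infty$,
\begin{equation}\label{D}
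\|DF\|_{E^k}+\|DF\|_{Y^p}\lesssim\|F\|_{L^1H^{k_+}}.
\end{equation}

\section{\textbf{Estimates for the Coupling Terms}}

Below, $f_N$ and $f_{\le N}$ denote inhomogeneous Littlewood-Paley pieces in $x$. We use a standard fact, which also holds for Hilbert-valued functions: if $h_N$ has frequencies $O(N)$ and $a>0$, then
\begin{equation}\label{LP}
\Big\|\sum_Nh_N\Big\|_{H^a}^2\lesssim\sum_NN^{2a}\|h_N\|_{L^2}^2 .
\end{equation}

\subsection{The term $uv$}

\begin{proposition}\label{p.tri}
If $1/p_1+1/p_2+1/p_3=1/2$ and $k\ge0$, then
\begin{align}
\|W[f_1,f_2]f_3\|_{L^2_{tx}}&\le\|f_1\|_{Y^{p_1}}\|f_2\|_{Y^{p_2}}\|f_3\|_{Y^{p_3}},\label{tri}\\
\|W[f_1,f_2]f_3\|_{L^2H^k}&\lesssim\sum_j\|f_j\|_{L^2H^k}\prod_{i\ne j}\|f_i\|_{Y^\infty}.\label{tame}
\end{align}
\end{proposition}

\begin{proof}
For each $x$ we have
\begin{equation}\label{pt}
\sup_t|W[f,g](t,x)|\le\|f(\cdot,x)\|_{L^2_t}\|g(\cdot,x)\|_{L^2_t}.
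\end{equation}
H\"older's inequality in $x$ gives \eqref{tri}, and with it \eqref{tame} for $k=0$. For $k>0$, write the product as the telescoping sum of the products of the $(f_j)_{\le N}$. The $N$-th difference has frequencies $O(N)$. It consists of three terms, each with one factor $(f_j)_N$. Estimate that factor in $Y^2$ and the others in $Y^\infty$, and apply \eqref{LP}.
\end{proof}

\subsection{The term $|u|^2$}
Let $\|f\|_{Z^{k,r}}=\|f\|_{L^\infty H^k}+\|Lf\|_{L^2H^r}$ on $[0,T]$.

\begin{proposition}\label{p.bi}
Let $k-1+2\gamma_M\le r\le k$ and $0<s\le\min\{2k+\gamma_M,\,r+2\}$. Then, for smooth $f$ and $g$,
\[
\|W[f,g]\|_{L^\infty H^s}\lesssim\|f\|_{Z^{k,r}}\|g\|_{Z^{k,r}}.
\]
\end{proposition}

\begin{proof}
\textbf{Comparable frequencies.} Corollary \ref{c.sm} with $v_0=0$ and $\gamma=\gamma_M$ gives
\[
\|f_N\|_{Y^\infty}\lesssim(N^{-\gamma_M-k}+N^{\gamma_M-1-r})\|f\|_{Z^{k,r}}\lesssim N^{-\gamma_M-k}\|f\|_{Z^{k,r}}.
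\]
So, for $N/8\le N'\le8N$, \eqref{pt} yields
\[
N^s\|W[f_N,g_{N'}]\|_{L^\infty L^2}\lesssim N^{s-2k-\gamma_M}\|f\|_{Z^{k,r}}\|g_{N'}\|_{L^2H^k}.
\]
The right side is square summable, and \eqref{LP} applies.

\smallskip\noindent\textbf{Separated frequencies.} By symmetry it suffices to treat $\sum_NW[f_N,g_{\le N/16}]$. Let $\xi_1,\xi_2$ be the frequencies of $f,g$. The symbol $m(\xi_1,\xi_2)$ of $\sum_N f_N\overline{g_{\le N/16}}$ is bounded and supported in $|\xi_2|\le|\xi_1|/4$. Let $\Omega$ be the sesquilinear operator with symbol $m/(1-i(\xi_1^2-\xi_2^2))$, which is $O(\lan\xi_1\ran^{-2})$. After an integration by parts in time, our term equals $\epsilon$ times
\[
\Omega(f,g)(t)-e^{-t}\Omega(f,g)(0)+i\int_0^te^{t'-t}\big(\Omega(Lf,g)-\Omega(f,Lg)\big)\,dt'.
\]
If $s\le a+2$, then $\lan\xi_1-\xi_2\ran^s\lan\xi_1\ran^{-2}\lesssim\lan\xi_1\ran^a\lan\xi_2\ran^{s-2-a}$ on the support of $m$. If also $s<a+b+3/2$, Young's inequality gives
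\[
\|\Omega(f,g)\|_{H^s}\lesssim\|f\|_{H^a}\|g\|_{H^b}.
\]
Both conditions hold for $(a,b)=(k,k)$, $(r,k)$ and $(k,r)$, because $s\le r+2$ and $s\le2k+\gamma_M\le k+r+1$.
\end{proof}

\section{\textbf{Counter-Examples}}

We begin with a perturbation lemma.

\begin{lemma}\label{l.pert}
Let $0\le\gamma\le\gamma_M$, and let the data be smooth with $\|v_0\|_{H^{\gamma-1}}\le1$. If $\delta=\|u_0\|_{H^{-2\gamma/3}}$ is small enough in terms of $T$, then $\|u\|_{Y^\infty}\lesssim\delta$. Moreover, for every smooth $\psi$ and every $t\le T$,
\[
\|u(t)-\psi(t)\|_{L^2}\le\|u_0-\psi(0)\|_{L^2}+\int_0^t\|L\psi-e^{-t'}v_0\psi\|_{L^2}\,dt'+C\delta^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{duh}, Proposition \ref{p.lin}(a), \eqref{D} and \eqref{tri}, we have $\|u\|_{Y^6}\lesssim\delta+\|u\|_{Y^6}^3$ on every interval $[0,T']\subset[0,T]$. By continuity in $T'$, $\|u\|_{Y^6}\lesssim\delta$. Hence $\|W[u]u\|_{L^1L^2}\lesssim\delta^3$. The first claim follows from \eqref{duh}, and the second from the unitarity of $U$.
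\end{proof}

In this section $N\to\infty$ (along the dual lattice if $M=\T$), and $\eta>0$ is small and fixed. For a Schwartz function $a$ and $\ell\ge1$ put $a_\ell=\ell^{-1/2}a(\cdot/\ell)$. On $\T$ we take $a=1$ and $\ell=1$. For fixed $j\ne0$ and $b\in\R$,
\begin{equation}\label{pack}
\|a_\ell e^{ijNx}\|_{H^b}\lesssim N^b.
\end{equation}
The standing wave $\psi_0=e^{-iN^2t}a_\ell\cos Nx$ satisfies $\|L\psi_0\|_{L^2}\lesssim N/\ell$ on $\R$, and $L\psi_0=0$ on $\T$.

\subsection{Counter-Examples I: norm inflation}

\begin{proposition}\label{p.infl}
Suppose that $\max\{0,s\}>2k+\max\{\gamma(s),0\}$. For each $T>0$ there are $t_0\in(0,T]$ and smooth data tending to $0$ in $H^k\times H^s$ such that $\|v(t_0)\|_{H^s}\to\infty$.
\end{proposition}

\begin{proof}
One of the following three cases occurs.

\smallskip\noindent\textbf{Case 1: $M=\T$ and $k<0$.} The data $u_0=N^{-k/2}e^{iNx}$, $v_0=0$ give a plane wave with $v=\epsilon N^{-k}(1-e^{-t})$.

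\smallskip\noindent\textbf{Case 2: $M=\R$ and $2k+\max\{\gamma(s),0\}<0$.} Choose $\gamma\in(0,1/2]$ such that $2k+\gamma<0$ and either $\gamma=1/2$ or $s\le\gamma-1$. Set
\[
\mu=N^{\gamma+3\eta},\qquad\ell=N^{2\gamma+4\eta}.
\]
If $\gamma=1/2$, take $v_0=0$ and $\psi=\psi_0$ with $a=e^{-x^2}$. Otherwise we use a trapping potential, in the spirit of \cite{vNW} and of the domain wall states of \cite{FLW}. Let $\chi\in C_c^\infty$ be real and equal to $1$ on $[-1,1]$. Put $h=e^{-t}x^2/\ell^2$ and
\[
v_0=\frac{8Nx}{\ell^2}\,\chi\Big(\frac{x}{\ell N^\eta}\Big)\sin2Nx,\qquad
\Phi=e^{-h}\Big(\cos Nx-\frac{h_x}{4N}\sin3Nx\Big),
\]
and let $\psi=\ell^{-1/2}e^{-iN^2t}\Phi$. By \eqref{pack},
\[
\|v_0\|_{H^{\gamma-1}}\lesssim N^\gamma\ell^{-2}(\ell N^\eta)^{3/2}=N^{-\eta/2}.
\]
Let $0\le t\le1$. Both $(\p_x^2+N^2)\Phi$ and $(4Nh_x\sin2Nx)\Phi$ equal
\[
2Nh_xe^{-h}(\sin Nx+\sin3Nx)+O(\ell^{-2}e^{-cx^2/\ell^2}).
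\]
Also $\p_t\Phi=O(e^{-cx^2/\ell^2})$. Finally, $e^{-t}v_0=4Nh_x\sin2Nx$ for $|x|\le\ell N^\eta$, and the Gaussian tail outside this interval is smaller than any power of $N$. So for either choice of $\psi$ we have, on $[0,1]$,
\[
\|L\psi-e^{-t}v_0\psi\|_{L^2}\lesssim1,\qquad\|\psi(t)\|_{L^2(|x|\le\ell)}\gtrsim1.
\]

Take $u_0=\mu^{1/2}\psi(0)$. By \eqref{pack}, for small $\eta$, both $\|u_0\|_{H^k}^2\lesssim\mu N^{2k}$ and $\delta^2\lesssim\mu N^{-4\gamma/3}$ tend to $0$. Lemma \ref{l.pert} gives
\[
\|u(t)-\mu^{1/2}\psi(t)\|_{L^2}\le C\mu^{1/2}t+o(1).
\]
Hence $\int_{|x|\le\ell}|u(t)|^2\gtrsim\mu$ on some interval $[0,t_0]$ independent of $N$. Test the nonnegative function $\epsilon W[u](t_0)$ against $e^{-x^2/\ell^2}$, whose $H^{-s}$-norm is $O(\ell^{1/2})$. This gives $\|W[u](t_0)\|_{H^s}\gtrsim\mu\ell^{-1/2}=N^\eta$, while $v_0\to0$ in $H^s$.

\smallskip\noindent\textbf{Case 3: $s>2k+\gamma_M\ge0$.} On $\R$, let $a\in C_c^\infty$ be real and nonzero, and let $\ell=N^{1+\eta}$. Take $v_0=0$ and $u_0=\mu^{1/2}\psi_0(0)$, with $\mu=N^{-2k-\eta}\le N^{\gamma_M-\eta}$. Lemma \ref{l.pert} with $\gamma=\gamma_M$ gives $\|u-\mu^{1/2}\psi_0\|_{L^\infty L^2}=o(\mu^{1/2})$. So $|u|^2=\mu|\psi_0|^2+o(\mu)$ in $L^\infty L^1$.

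The function $g=a(x/\ell)^2\cos2Nx$ is bounded and satisfies $\|g\|_{H^{-s}}\lesssim\ell^{1/2}N^{-s}$. Moreover $\int|\psi_0|^2g\to\frac14\int a^4$. Therefore
\[
\|v(T)\|_{H^s}\gtrsim\mu N^s\ell^{-1/2}\ge N^{s-2k-\gamma_M-2\eta}\to\infty.\qedhere
\]
\end{proof}

\subsection{Counter-Examples II: loss of continuity}

\begin{proposition}\label{p.disc}
Let $g$ be a sufficiently small positive multiple of a fixed nonzero, nonnegative function in $C_c^\infty(M)$. The solution map on smooth data is discontinuous at $(g,0)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s<-1$ and $k\ge0$;
\item[(b)] $s\ge-1$ and $k>s+2$;
\item[(c)] $s>k+2$ and $k>2-\gamma_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we choose data converging to $(g,0)$. We assume that the solutions $(u_N,v_N)$ converge in $C_t(H^k\times H^s)$ to the solution $(u,v)$ with data $(g,0)$, and derive a contradiction.

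(a) We use the effective potential created by fast oscillations (compare \cite{DVW}). Take the data $(g,q'')$ with $q=-N^{-1}g\cos Nx$. Then $q''\to0$ in $H^s$, and $\|q''\|_{H^{-1}}\le1$. By Lemma \ref{l.pert} with $\gamma=0$, the $u_N$ are bounded in $Y^\infty$. They converge in $Y^2$, so \eqref{tri} gives $W[u_N]u_N\to W[u]u$ in $L^2_{tx}$.

For $\Theta\in C_c^\infty((0,T)\times M)$ put $\Theta_N=(1+e^{-t}q)\Theta$. Then
\[
(L-e^{-t}q'')\Theta_N=(1+e^{-t}q)L\Theta-ie^{-t}q\Theta+2e^{-t}q'\p_x\Theta-e^{-2t}qq''\Theta .
\]
This converges weakly in $L^2_{tx}$ to $L\Theta+\frac12e^{-2t}g^2\Theta$. Testing the equation of $u_N$ against $\Theta_N$ and passing to the limit, we get $Lu+\frac12e^{-2t}g^2u=W[u]u$. But $Lu=W[u]u$. So $g^2u=0$, which is false at $t=0$.

(b) Take the data $(g,v_{0,N})$ with $v_{0,N}=N^{-s-\eta}g\cos Nx$. Choose $\theta\in C_c^\infty(0,T)$ such that $f=\int\theta e^{-t}u\,dt$ satisfies $\int g^2f\ne0$. Let $f_N=\int\theta e^{-t}u_N\,dt$, so that $f_N\to f$ in $H^k$. As $H^k$ is an algebra,
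\[
v_{0,N}f_N=\int\big(-i\theta'u_N+\theta\p_x^2u_N-\theta W[u_N]u_N\big)\,dt
\]
is bounded in $H^{k-2}$. Its pairing with $ge^{iNx}$ is therefore $O(N^{2-k})$. But this pairing equals $N^{-s-\eta}(\frac12\int g^2f+o(1))$, which is a contradiction for $\eta<k-s-2$.

(c) Take $u_{0,N}=g(1+N^{-k-\eta}e^{iNx})$ and $v_0=0$. We drop the index $N$ from the solutions. The density $\rho=|u|^2$ satisfies
\[
\p_t\rho=-2\p_x\operatorname{Im}(\bar u\,\p_xu),\qquad\p_t^2\rho=-\p_x^4\rho+4\p_x^2|\p_xu|^2+2\p_x(\rho\,\p_xv).
\]
Let $\theta(t)$ be smooth, equal to $1$ near $0$ and to $0$ near $T$. Integrating over $[0,T]$ against $\theta$, we obtain
\begin{multline}\label{mom}
2\p_x\operatorname{Im}(\bar u_{0,N}\p_xu_{0,N})\\
=-\int\theta''\rho-\p_x^4\int\theta\rho+4\p_x^2\int\theta|\p_xu|^2+2\p_x\int\theta\rho\,\p_xv .
\end{multline}
The first and last terms on the right are bounded in $H^{k-1}$. For the other two we use $\int\theta|f|^2dt=\epsilon\int(\theta-\theta')W[f]\,dt$. Since $W[u]=v$, the second term is bounded in $H^{s-4}$. Since $\p_xu$ is bounded in $Z^{k-1,k-1}$, Proposition \ref{p.bi} bounds the third term in $H^{s_1-2}$, where $s_1=\min\{2k-2+\gamma_M,k+1\}>k$.

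So the right side of \eqref{mom} is bounded in $H^{k-2+2\eta}$ for small $\eta$. However,
\[
\operatorname{Im}(\bar u_{0,N}\p_xu_{0,N})=N^{1-k-\eta}g^2(\cos Nx+N^{-k-\eta}),
\]
so the left side has norm $\gtrsim N^\eta$ in that space.
\end{proof}

Every $(k,s)\notin\cW_M$ falls under Proposition \ref{p.infl} or Proposition \ref{p.disc}. Indeed, if Proposition \ref{p.infl} does not apply, then $s<-1$ forces $k\ge0$, and $s>k+2$ forces $k>2-\gamma_M$. This proves Theorem \ref{t.ip}(i).

\begin{proof}[Proof of Theorem \ref{t.ip}\textup{(ii)}]
On $\R$, take real $a,\chi\in C_c^\infty$, with $a\ne0$ and $\chi=1$ on the support of $a$, and let $\ell=N^{1+\eta}$. On $\T$ take $\chi=1$. Since $s<-\gamma_M$, the potential $v_0=\chi(x/\ell)\cos2Nx$ tends to $0$ in $H^s$ for small $\eta$. With $\theta(t)=(1-e^{-t})/2$, the function
\[
\psi_1=e^{-iN^2t-i\theta(t)}a_\ell\Big(\cos Nx-\frac{e^{-t}}{16N^2}\cos3Nx\Big)
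\]
satisfies $\|L\psi_1-e^{-t}v_0\psi_1\|_{L^2}=o(1)$.

Let $u$ and $u'$ have data $(u_0,0)$ and $(u_0,v_0)$, where $u_0=\beta N^{-k}\psi_0(0)$ and $\beta>0$ is small. We apply Lemma \ref{l.pert} with $\gamma=\gamma(s)$. Since $2k+\gamma\ge0$, we have $\delta\lesssim\beta$ and $\delta^3\lesssim\beta^3N^{-k}$. Thus, in $L^2$,
\[
u(T)-u'(T)=\beta N^{-k}\big((1-e^{-i\theta(T)})\psi_0(T)+O(\beta^2)+o(1)\big).
\]
Pairing with $\psi_0(T)$ and using \eqref{pack} gives $\|u(T)-u'(T)\|_{H^k}\gtrsim\beta$ for large $N$. The data have norm $O(\beta)$, and their distance tends to $0$.
\end{proof}

\section{\textbf{Global well-posedness}}

\subsection{The a priori bound}

\begin{proposition}\label{p.ap}
Let $0\le\gamma\le\gamma_M$. Every smooth solution with $\|u_0\|_{H^{-\gamma/2}}+\|v_0\|_{H^{\gamma-1}}\le R$ satisfies
\[
\|u\|_{Y^4}+\|u\|_{Y^\infty}\le C(R,T).
\]
\end{proposition}

\begin{proof}
Given smooth $y_0$, we split $u=y+z$, where $y$ solves
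\begin{equation}\label{y}
Ly=(e^{-t}v_0+W[z])\,y,\qquad z=u-y,\qquad y(0)=y_0.
\end{equation}
This is a closed equation for $y$, and it conserves $\|y\|_{L^2}$. So it has a global smooth solution, by the argument following \eqref{lam}. With $V_1=W[y]+2\operatorname{Re}W[y,z]$ we have
\begin{equation}\label{z}
Lz=vz+V_1y,\qquad\|V_1\|_{L^2_xL^\infty_t}\le\|y\|_{Y^4}^2+2\|y\|_{Y^\infty}\|z\|_{Y^2}.
\end{equation}

\smallskip\noindent\textbf{Step 1.} We show that $y_0$ can be chosen so that
\begin{equation}\label{step1}
\|y\|_{Y^4}+\|y\|_{Y^\infty}+\|z\|_{L^\infty L^2}\le C(R,T).
\end{equation}
If $\gamma=0$, take $y_0=0$. Let $\gamma>0$, and let $\eta\in(0,1)$ be chosen below. Implicit constants in this step do not depend on $\eta$. Summing over dyadic $N\ge1$, we have
\[
\sum_NN^{-\gamma}\|\hat u_0\|^2_{L^2(|\xi|\le N)}\lesssim\|u_0\|_{H^{-\gamma/2}}^2\le R^2.
\]
Hence there is $N$, bounded in terms of $R$ and $\eta$, such that
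\[
\mu:=\eta N^\gamma\ge1\qquad\text{and}\qquad\|\hat u_0\|^2_{L^2(|\xi|\le N)}\le\mu .
\]
Let $y_0$ be the part of $u_0$ with frequencies $|\xi|>N$. Then $\|z(0)\|_{L^2}\le\mu^{1/2}$, with the unitary normalization of the Fourier transform.

Assume that $\|z\|_{L^\infty L^2}\le2\mu^{1/2}$ on an interval $[0,T']\subset[0,T]$, and work on this interval. Then $\|W[z]\|_{L^1_xL^\infty_t}\le4T\mu$. Take $\lambda=C_1\mu$ with $C_1=C_1(R,T)$ large. Let $\phi$ be any smooth solution of the linear equation $L\phi=(e^{-t}v_0+W[z])\phi$. By \eqref{lam}, Lemma \ref{l.en} applies to $\phi$. In Corollary \ref{c.sm}, the term $G=W[z]\phi$ can be absorbed into the left side. Therefore
\[
\|\phi\|_{Y^\infty}\lesssim\|\omega\,\hat\phi(0)\|_{L^2},\qquad\omega(\xi)=\lan\xi\ran^{-\gamma}+\mu^{3/2}\lan\xi\ran^{-1}.
\]
Interpolation with conservation of mass gives $\|\phi\|_{Y^4}\lesssim\|\omega^{1/2}\hat\phi(0)\|_{L^2}$.

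For $|\xi|>N$, using $\gamma\le1/2$ and $N^{-\gamma}\le\eta$, we find
\begin{align*}
\omega\lan\xi\ran^{\gamma/2}&\lesssim N^{-\gamma/2}+\eta^{3/2}N^{2\gamma-1}\lesssim\eta^{1/2},\\
\omega\lan\xi\ran^{\gamma}&\lesssim1+\mu^{1/2}\eta N^{2\gamma-1}\lesssim\mu^{1/2}.
\end{align*}
Taking $\phi=y$, we get $\|y\|_{Y^\infty}\lesssim\eta^{1/2}$ and $\|y\|^2_{Y^4}\lesssim\mu^{1/2}$. By \eqref{z}, $\|V_1\|_{L^2_xL^\infty_t}\lesssim\mu^{1/2}$. Since $v$ is real,
\[
\|z\|_{L^\infty L^2}\le\|z(0)\|_{L^2}+\|V_1y\|_{L^1L^2}\le\mu^{1/2}\big(1+C(R,T)\eta^{1/2}\big).
\]
Fix $\eta=\eta(R,T)$ so that the right side is at most $\frac32\mu^{1/2}$. By continuity we may take $T'=T$, and \eqref{step1} follows.

\smallskip\noindent\textbf{Step 2.} Rewrite \eqref{z} as $Lz=e^{-t}v_0z+V_1(y+z)+W[z]z$. Apply Corollary \ref{c.sm} with $F=V_1(y+z)$ and $G=W[z]z$. By \eqref{step1}, for all $\lambda\ge\lambda_0$,
\[
\|z\|_{Y^\infty}\lesssim\lambda^{1/2}+\lambda^{-1/2}(1+\|z\|_{Y^\infty})+\lambda^{-1}\|z\|_{Y^\infty}.
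\]
A large $\lambda=\lambda(R,T)$ gives $\|z\|_{Y^\infty}\le C(R,T)$. Finally, $\|z\|_{Y^4}^2\le\|z\|_{Y^2}\|z\|_{Y^\infty}$.
\end{proof}

\subsection{Global existence of $u$}
From now on $(k,s)\in\cW_M$ and $\gamma=\gamma(s)$, so that $-\gamma/2\le k\le s+2$. Write $\cN(u)=W[u]u$. By Proposition \ref{p.tri}, on every interval $[0,t]\subset[0,T]$,
\begin{equation}\label{N}
\|\cN(u)-\cN(u')\|_{L^2H^{k_+}}\lesssim(\|u\|_{E^k}+\|u'\|_{E^k})^2\|u-u'\|_{E^k}.
\end{equation}
For $k<0$ we use here the exponents $(4,4,\infty)$ in \eqref{tri}.

Smooth solutions with data in a bounded subset of $H^k\times H^s$ are bounded in $E^k$. Indeed, Proposition \ref{p.ap} bounds them in $Y^4\cap Y^\infty$. The bound in $L^\infty H^k$ then follows from \eqref{duh} and \eqref{tri} if $k\le0$, and from \eqref{duh}, \eqref{tame} and Gronwall's lemma if $k>0$.

Next we prove a stability estimate. Suppose that $u=f+D\cN(u)$ and $u'=f'+D\cN(u')$ on a subinterval of $[0,T]$ starting at $0$, both with $E^k$-norm at most $B$. Let $d(t)$ be the $E^k$-norm of $u-u'$ on $[0,t]$. Split the Duhamel integral at a time $t_1<t$. Then \eqref{D} and \eqref{N} give
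\[
d(t)\le\|f-f'\|_{E^k}+CB^2d(t_1)+CB^2(t-t_1)^{1/2}d(t).
\]
After finitely many steps of length comparable to $B^{-4}$ we obtain
\begin{equation}\label{stab}
\|u-u'\|_{E^k}\le C(B)\|f-f'\|_{E^k}.
\end{equation}
In particular, \eqref{duh} has at most one solution in $E^k$. The same splitting gives a contraction on the set of extensions of a given solution. So a solution on $[0,t_1]$, with $t_1=0$ allowed, continues for a further time that depends only on its $E^k$-norm and on the norm of the data.

Now fix $(u_0,v_0)\in H^k\times H^s$, and let $u$ be its solution on some compact interval. Let smooth data $(u_{0,n},v_{0,n})$ converge to $(u_0,v_0)$, with solutions $u_n$ and operators $U_n,D_n$. Since
\[
u=\big(U(\cdot,0)u_0+(D-D_n)\cN(u)\big)+D_n\cN(u),
\]
estimate \eqref{stab} gives
\begin{equation}\label{conv}
\|u_n-u\|_{E^k}\lesssim\|U_n(\cdot,0)u_{0,n}-U(\cdot,0)u_0\|_{E^k}+\|(D_n-D)\cN(u)\|_{E^k}.
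\end{equation}
The right side tends to $0$, by Proposition \ref{p.lin}(b) for the indices $k$ and $k_+$ and by dominated convergence. Hence $u$ inherits the uniform bound of the $u_n$, and so it extends to $[0,T]$.

Estimate \eqref{conv} now holds for arbitrary convergent data, so $u\in E^k$ depends continuously on $(u_0,v_0)$. If $s\ge-\gamma_M$, Proposition \ref{p.lin}(c) and \eqref{conv} show that this dependence is Lipschitz on bounded sets.

\subsection{Regularity of $v$}
By \eqref{pt},
\begin{equation}\label{W2}
\|W[f,g]\|_{L^2_xL^\infty_t}\le\|f\|_{Y^4}\|g\|_{Y^4}.
\end{equation}
This gives all the assertions about $v=e^{-t}v_0+W[u]$ when $s\le0$.

Let $s>0$. Call a function \emph{controlled} in a norm if, in that norm, it is a bounded Lipschitz function of the smooth data on bounded subsets of $H^k\times H^s$. Bounded bilinear maps preserve this property. By density, it suffices to show that $v$ is controlled in $L^\infty H^s$.

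We know that $u$ is controlled in $E^k$. By \eqref{W2}, $v$ is controlled in $L^2_xL^\infty_t$. Hence $Lu=vu$ is controlled in $L^2_{tx}$. Apply Proposition \ref{p.bi} in $Z^{k',k'}$ with $k'=\min\{k,0\}$ on $\R$, and in $Z^{\min\{k,1\},0}$ on $\T$. It shows that $v$ is controlled in $L^\infty H^{s_1}$, where
\[
s_1=\min\{s,\,2\min\{k,0\}+\tfrac12\}\ \text{ on }\R,\qquad s_1=\min\{s,2k,2\}\ \text{ on }\T .
\]
If $s_1=s$ we are done. Otherwise $k>0$, and $s_1=1/2$ on $\R$ or $s_1=2$ on $\T$.

We now iterate. By the Sobolev product rule, $vu$ is controlled in $L^\infty H^{k'}$, where
\[
k'=\min\{k,s_1\}\ \text{ if }s_1>\tfrac12,\qquad k'=\tfrac12\min\{k,\tfrac12\}\ \text{ if }s_1=\tfrac12 .
\]
Proposition \ref{p.bi} in $Z^{k',k'}$ then replaces $s_1$ by $\min\{s,2k'+\gamma_M,k'+2\}$. If $s_1=1/2$, this number is larger than $1/2$. If $s_1>1/2$, it equals $s$ when $k'=k$, and it is at least $\min\{s,s_1+1/2\}$ when $k'=s_1$. So we reach $s$ after finitely many steps. This completes the proof of Theorem \ref{t.wp}.\qed

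\end{document}
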